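\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\So}{\mathrm{S}}
\newcommand{\Ao}{\mathrm{A}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\ver}{\mathrm{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\largewedge}{\mbox{\Large $\wedge$}}

\title[Nonlinear natural operations on contact manifolds]{Nonlinear natural operations on differential forms on contact manifolds}
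\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics subject classification}: 53D10, 58A10, 58A32}

\begin{document}
\begin{abstract}
We classify the natural operations on tuples of differential forms on contact manifolds, assuming neither linearity nor continuity. They reduce to multilinear ones, which are either wedge products or come from the symplectization, and are described by an explicit quadratic algebra. Algebraic operators and the exterior derivative generate all operations in dimension three, but in no higher dimension.
\end{abstract}
\maketitle

\section{Introduction}

On a manifold without further structure, the natural ways of producing a differential form from given forms of positive degree are the polynomials in these forms and their differentials. This was proved by Navarro--Sancho \cite{NS}, extending work of Palais \cite{Pa}, Kol\'a\v{r}--Michor--Slov\'ak \cite{KMS} and Freed--Hopkins \cite{FH}. In a fixed dimension, their theorem requires the operation to be regular, that is, to send smooth families to smooth families.

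Contact manifolds carry more operations, the best known being the Rumin differential \cite{Ru}. Bernig \cite{Be} determined those which are linear and have one argument. They are spanned by $\mathrm{id}$, $\ed$, $\Po_{a,i}$, $\ed\Po_{a,i}$, $\Po_{a+1,i}\ed$ and $\ed\Po_{a+1,i}\ed$, where the $\Po_{a,i}$ are algebraic operators given by the Lefschetz decomposition. He left open the cases of nonlinear operations and of several arguments. Such operations occur, for example, as products on the Rumin complex \cite{Ca}. In this paper we treat both cases, in all dimensions and degrees, and without a regularity hypothesis.

Throughout, $(M,Q)$ is a contact manifold of dimension $2n+1\geq3$, and $\alpha$ is a local contact form. See \cite{Ge} for background.

\begin{Definition}
Let $\ba=(a_1,\ldots,a_k)$ with $a_u\geq0$, and let $0\leq b\leq2n+1$. A natural contact morphism is a family of maps of sets
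\[
\Po:\Omega^{a_1}(M)\times\cdots\times\Omega^{a_k}(M)\to\Omega^b(M),
\]
one for each contact manifold of dimension $2n+1$, which commutes with pull-back by local contactomorphisms. The space of those which are $k$-linear is denoted by $\Nat^{2n+1}_{\ba,b}$.
\end{Definition}

\begin{MainTheorem}\label{thm_poly}
Every natural contact morphism is a finite sum of terms
\[
\varphi(f)\,\Po'(\omega_{u_1},\ldots,\omega_{u_l}).
\]
Here $\Po'$ is a multilinear natural contact morphism, the indices $u_j$ may repeat, and $\varphi(f)$ is a smooth function of the arguments of degree zero (a constant if there are none).
\end{MainTheorem}

We now describe the multilinear morphisms. Put $|\ba|=\sum a_u$. The products
\[
\No_{\bd}(\omega)=\ed^{d_1}\omega_1\wedge\cdots\wedge\ed^{d_k}\omega_k,\qquad \bd\in\{0,1\}^k,\quad|\ba|+|\bd|=b,
\]
are linearly independent in every dimension $\geq b$. Let $\cN_{\ba,b}$ be their span.

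The remaining morphisms are governed by an algebra which does not depend on $n$. Let $\cF$ be the free supercommutative real algebra on even generators $r_{uv}=-r_{vu}$, $s_{uv}=s_{vu}$ and odd generators $\psi_{uv}$, where $0\leq u,v\leq k$ and $r_{0v}=\psi_{0v}=0$. Let $\cI$ be the ideal generated by the following elements, for all $0\leq u,v,w\leq k$:
\begin{gather}
r_{uv}r_{uw}+r_{vw}r_{vu}+r_{wu}r_{wv},\label{R1}\\
(r_{uv}+r_{vw})\psi_{uw}+(r_{vu}+r_{uw})\psi_{vw},\label{R2}\\
(r_{uw}-r_{uv})s_{vw}+\psi_{uv}\psi_{uw}-\psi_{uv}\psi_{vw}+\psi_{uw}\psi_{wv},\label{R3}\\
s_{uv}(\psi_{uw}-\psi_{vw})+s_{vw}(\psi_{vu}-\psi_{wu})+s_{wu}(\psi_{wv}-\psi_{uv}).\label{R4}
\end{gather}
None of them involves $s_{00}$. We set
\[
\cA_k:=\cF/(\cI,s_{00}).
\]

A monomial is a graph on the vertices $0,\ldots,k$ whose half-edges have a parity. Both ends of $r_{uv}$ are even, both ends of $s_{uv}$ are odd, and $\psi_{uv}$ is even at $u$ and odd at $v$. Let $\cA^{i,m}_{\ba}\subset\cA_k$ be spanned by the graphs with $a_u$ odd half-edges at each $u\geq1$, with $i$ edges at $0$, and with $m$ other edges. This defines a grading with finite-dimensional pieces. We call an element $\mu\in(\cA_{\ba}^{i,m})^*$ a \emph{weight system of type $(i,m)$}.

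On a symplectic vector space, a graph prescribes a contraction. An even half-edge at $u\geq 1$ stands for a derivative of $\omega_u$, an odd one for a tensor index of $\omega_u$, and the edges at $0$ are the indices of the result. In Section~\ref{sec_construction} we sum these contractions with weights $\mu$ and obtain an $i$-form $\So_\mu(\omega_1,\ldots,\omega_k)$ on every symplectic manifold.

Let $\hat M$ be the symplectization of $M$, consisting of the nonzero covectors which vanish on $Q$. It carries the tautological form $\theta$, the symplectic form $\hat\sigma=\ed\theta$ and the Euler field $E$. If $\hat\omega$ is the pull-back of the tuple $\omega$, then
\begin{equation}\label{eq_Pmu}
\Po_\mu(\omega):=\iota_E\big(\hat\sigma^m\wedge\So_\mu(\hat\omega)\big)
\end{equation}
descends to a form of degree $i+2m-1$ on $M$. Our main result is the following.

\begin{MainTheorem}\label{thm_main}
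Put $m_0=\max(1,b-n)$. The map
\[
\cN_{\ba,b}\oplus\bigoplus_{m\geq m_0}\big(\cA_{\ba}^{b+1-2m,m}\big)^*\to\Nat^{2n+1}_{\ba,b},\qquad(\No,(\mu_m))\mapsto\No+\sum_m\Po_{\mu_m},
\]
is surjective. It is bijective if $b\leq n$. If $b>n$, its kernel has dimension $\binom{k}{b+1-|\ba|}$, and consists of the elements $(0,(\mu_m))$ for which $\sum_m\hat\sigma^m\wedge\So_{\mu_m}$ belongs to $\cN_{\ba,b+1}$ in dimension $2n+2$.
\end{MainTheorem}

In view of \cite{Be,NS}, one might have expected a simpler answer. Let $W$ be a symplectic vector space of dimension $2n$. Let $\gamma$ be an $\Sp(W)$-equivariant multilinear map between exterior powers of $W^*$ which lowers the total degree by two. Then
\[
\Ao_\gamma(\omega_1,\ldots,\omega_l):=\alpha\wedge\gamma(\omega_1|_Q,\ldots,\omega_l|_Q)
\]
is independent of $\alpha$, since $\gamma$ is a sum of contractions which are homogeneous of degree $-1$ in the symplectic form. The $\Po_{a,i}$ span the case $l=1$. Call a morphism \emph{elementary} if it is obtained by linear combination and composition from the $\Ao_\gamma$, the wedge product, smooth functions of $0$-forms, and $\ed$.

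\begin{MainTheorem}\label{thm_order}
\begin{enumerate}
\item A natural contact morphism with values in $\Omega^b$ has order at most $\lfloor b/2\rfloor+1$ in each argument. For every $1\leq b\leq2n+1$, this bound is attained by a morphism $\Omega^1\to\Omega^b$.
\item All natural contact morphisms in dimension $2n+1$ are elementary if and only if $n=1$.
\end{enumerate}
\end{MainTheorem}

We add some comments on the scope of these results.
\begin{enumerate}
\item Theorem~\ref{thm_main} expresses $\dim\Nat^{2n+1}_{\ba,b}$, for all $n,\ba,b$ at once, through the Hilbert series of $\cA_k$. This is a rational function, since $\cA_k$ is finitely generated. We compute it for $k\leq2$, and for every $k$ when the arguments are functions. In the other cases we have the presentation \eqref{R1}--\eqref{R4}, but no closed formula for the series.
\item It was also asked in \cite{Be} which linear operations are natural for a fixed contact form. We answer this in Section~\ref{sec_strict}. Nonlinear operations for a fixed contact form are not treated.
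\end{enumerate}

Several of our tools come from earlier work. The use of graphs for invariants of Hamiltonian vector fields follows Kontsevich \cite{Ko}, and Markl \cite{Mar} described natural operators in large dimensions as graph cocycles. Relation \eqref{R1} is the commutative form of Arnold's relation \cite{Ar}. Symplectic operations from functions to functions were studied by Mathieu \cite{Mat} and Ren--Schedler \cite{RS}, who compare them with Poisson polynomials. Linear symplectic operations were classified by Rudakov, see \cite{KT}, and for bilinear invariant operators we refer to Grozman \cite{Gr}. The points particular to our problem are that the dimension is fixed, so that the graphs satisfy additional relations when $b$ is large, and that one must show that the symplectization produces every operation.

\subsection{Plan of the paper}
Section~\ref{sec_construction} contains the construction of $\So_\mu$ and $\Po_\mu$, and Section~\ref{sec_peetre} the proof of Theorem~\ref{thm_poly}. In Section~\ref{sec_vertical} we attach a symplectic operator to each contact morphism and deduce Theorem~\ref{thm_main} from two propositions. These are proved in Sections~\ref{sec_classification} and~\ref{sec_reduction}. Section~\ref{sec_explicit} contains the explicit computations, Section~\ref{sec_order} the proof of Theorem~\ref{thm_order}, and Section~\ref{sec_strict} the case of a fixed contact form.

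\section{Construction of natural contact morphisms}\label{sec_construction}

In this section, $W$ is a symplectic vector space of any dimension, with form $\sigma=\sum\ed x_j\wedge\ed y_j$ and Poisson bracket $\{x_j,y_l\}=\delta_{jl}$. For $Y\in W$ put $Y^\flat=\iota_Y\sigma$, so that $\{\ell,Y^\flat\}=\ell(Y)$ for $\ell\in W^*$.

Let $U$ be the super vector space with even basis $\xi_1,\ldots,\xi_k$ and odd basis $\eta_0,\ldots,\eta_k$, and put $\xi_0=0$. Let $\cS$ be the free supercommutative algebra on $W^*\otimes U$. We write $\ell(c)$ for $\ell\otimes c$. For $u\geq1$, the substitution $\ell\mapsto\ell(\xi_u)$, $\ed\ell\mapsto\ell(\eta_u)$ turns a polynomial form $\omega$ into an element $\omega^{(u)}\in\cS$. The formula
\[
T(\omega_1,\ldots,\omega_k)_0(Y_1,\ldots,Y_i)=\Phi\big(\omega_1^{(1)}\cdots\omega_k^{(k)}\,Y_1^\flat(\eta_0)\cdots Y_i^\flat(\eta_0)\big)
\]
identifies the $k$-linear differential operators $T$ with constant coefficients with the linear functionals $\Phi$ on $\cS$ which vanish in large degrees. We call $T$ \emph{invariant} if it commutes with local symplectomorphisms.

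Let $h$ be a polynomial without terms of degree less than $3$. The Lie derivative of the arguments along the vector field $\{h,\cdot\}$ defines an even derivation $D_h$ of $\cS$, with $D_h\ell(\eta_0)=0$.

\begin{Lemma}\label{lem_criterion}
The operator $T$ is invariant if and only if $\Phi$ is $\Sp(W)$-invariant and $\Phi\circ D_{\ell^3/6}=0$ for all $\ell\in W^*$.
\end{Lemma}

\proof
The conditions are necessary, because the Lie derivative of any form along $\{h,\cdot\}$ vanishes at $0$.

Conversely, the cubes span $\Sym^3W^*$. The space $\{\Sym^3W^*,\Sym^dW^*\}$ is a nonzero submodule of the irreducible module $\Sym^{d+1}W^*$, hence equal to it. Thus $\Phi\circ D_h=0$ for all $h$ as above. Up to affine symplectic maps, a germ of a symplectomorphism $\phi$ fixes $0$ and is tangent to the identity there. The isotopy $\phi_t(x)=\phi(tx)/t$ joins it to the identity and is generated by Hamiltonians with vanishing $2$-jet at $0$. So $T(\phi_t^*\omega)_0$ does not depend on $t$.
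\endproof

Define a bilinear map $U\times U\to\cF$ by
\[
[\xi_u,\xi_v]=r_{uv},\qquad[\xi_u,\eta_v]=-[\eta_v,\xi_u]=\psi_{uv},\qquad[\eta_u,\eta_v]=s_{uv}.
\]
It identifies $\cF$ with $\Sym(\largewedge^2U)$, taken in the super sense. Define a linear map $\langle\cdot\rangle:\cS\to\cF$ to be zero in odd degrees, and in even degrees by Wick's formula
\begin{equation}\label{eq_wick}
\langle\ell_1(c_1)\cdots\ell_{2e}(c_{2e})\rangle=\sum_\pi\pm\prod_{(j,l)\in\pi}\{\ell_j,\ell_l\}\,[c_j,c_l].
\end{equation}
Here $\pi$ runs over the perfect matchings of $\{1,\ldots,2e\}$, and the sign is the Koszul sign of the rearrangement of the $c_j$.

For a functional $\mu$ on $\cF$ which vanishes in large degrees, let $\So_\mu$ be the operator corresponding to $\Phi=\mu\circ\langle\cdot\rangle$. Put $\mu_j(g)=\mu(s_{00}^jg)$ on monomials $g$ free of $s_{00}$, and $\mu_j=0$ on the other monomials. Since $\{Y^\flat,Y'^\flat\}=\sigma(Y,Y')$, we have
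\begin{equation}\label{eq_s00}
\So_\mu=\sum_j\frac{\sigma^j}{j!}\wedge\So_{\mu_j}.
\end{equation}
If $\mu$ vanishes on $\cI$, then so does each $\mu_j$.

To see where $\cI$ comes from, put
\[
\rho(c_1,c_2,c_3):=\big\langle D_{x_1^3/6}\big(y_1(c_1)y_1(c_2)y_1(c_3)\big)\big\rangle.
\]
This derivation sends $y_1(\xi_u)$ to $\frac12x_1(\xi_u)^2$ and $y_1(\eta_u)$ to $x_1(\xi_u)x_1(\eta_u)$. By \eqref{eq_wick}, the elements \eqref{R1}--\eqref{R4} are therefore
\[
\rho(\xi_u,\xi_v,\xi_w),\quad\rho(\xi_u,\xi_v,\eta_w),\quad\rho(\xi_u,\eta_v,\eta_w),\quad\rho(\eta_u,\eta_v,\eta_w).
\]
Adjoin an even vector $\zeta$ to $U$, and let $\tilde\cS,\tilde\cF$ be the resulting algebras. As $[\zeta,\zeta]=0$, the part of $\tilde\cF$ of degree $3$ in $\zeta$ is the free $\cF$-module on $\Sym^3U$. Let $\delta:\tilde\cF\to\cF$ be the $\cF$-linear map with
\[
\delta([\zeta,c_1][\zeta,c_2][\zeta,c_3])=\rho(c_1,c_2,c_3)
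\]
which vanishes in all other degrees in $\zeta$. Its image is $\cI$.

\begin{Lemma}\label{lem_delta}
For $g\in\cS$ and $\ell\in W^*$ we have $\langle D_{\ell^3/6}\,g\rangle=\frac16\,\delta\langle\ell(\zeta)^3g\rangle$.
\end{Lemma}

\proof
Let $g$ be a product of generators. On the left, one factor $\ell_1(c_1)$ of $g$ is replaced by $\{\ell,\ell_1\}$ times a product of two factors $\ell(\cdot)$. As $\{\ell,\ell\}=0$, these must be matched with two further factors of $g$. On the right, the three factors $\ell(\zeta)$ must be matched with factors of $g$. Hence both sides are the sum, over all sets of three factors $\ell_j(c_j)$ of $g$, of
\[
\pm\{\ell,\ell_1\}\{\ell,\ell_2\}\{\ell,\ell_3\}\,\rho(c_1,c_2,c_3)\,\langle g'\rangle,
\]
where $g=\pm\ell_1(c_1)\ell_2(c_2)\ell_3(c_3)g'$.
\endproof

\begin{Proposition}
If $\mu$ is a weight system of type $(i,m)$, then $\So_\mu$ is invariant in every dimension, and $\Po_\mu$ is a natural contact morphism.
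\end{Proposition}

\proof
The first claim follows from the two lemmas. By Darboux' theorem, $\So_\mu$ is then defined on every symplectic manifold. If $\sigma$ is multiplied by a constant $\lambda\neq0$, the bracket is divided by $\lambda$ and $Y^\flat$ is multiplied by $\lambda$, so $\So_\mu$ is multiplied by $\lambda^{-m}$. Hence $\hat\sigma^m\wedge\So_\mu(\hat\omega)$ is invariant under the action of $\R^*$ on $\hat M$. Its contraction with $E$ is invariant and annihilated by $\iota_E$, so it descends to $M$. Finally, local contactomorphisms lift to maps which preserve $\hat\sigma$ and $E$.
\endproof

\section{A Peetre theorem without regularity}\label{sec_peetre}

We work on $\R^{2n+1}$ with $\alpha=\ed z+\sum x_j\ed y_j$. For $p=(x',y',z')$ and $\lambda>0$, the maps
\[
\tau_p(x,y,z)=(x+x',y+y',z+z'-x'\cdot y),\qquad\Delta_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z)
\]
are contactomorphisms. We regard a tuple $\omega$ as a vector-valued function, and write $f$ for its entries of degree zero.

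Let $\Po$ be a natural contact morphism. Naturality for open inclusions shows that the germ of $\Po\omega$ at a point depends only on the germ of $\omega$. In the next two statements we assume that $\Po$ has been multiplied by $\chi(f)$, where $\chi$ is smooth with compact support $K$. This step is void if all $a_u$ are positive.

The gluing argument in the following lemma is of the kind used by Peetre and Slov\'ak, see \cite[Section 19]{KMS}.

\begin{Lemma}\label{lem_bounds}
For each $r$ there is $N(r)\geq1$ such that the jet $j^r_p\Po\omega$ stays bounded whenever $p$ and $j_p^{N(r)}\omega$ stay bounded.
\end{Lemma}

\proof
Using the $\tau_p$, we may take $p=0$. Suppose that no $N(r)$ exists. For each $\nu$ there is then a family of tuples with bounded $\nu$-jets at $0$ on which $j_0^r\Po$ is unbounded. Pull this family back by $\Delta_\lambda$ with one small $\lambda$. We find a tuple $\omega^\nu$ with $|j^r_0\Po\omega^\nu|>\nu$ such that the Taylor polynomial of order $\nu$ of $\omega^\nu-c^\nu$ has $C^\nu$-norm less than $1/\nu$ on the unit ball $B$. Here $c^\nu$ has the constant entries $f^\nu(0)\in K$ in degree zero, and its other entries vanish.

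Cutting off the Taylor remainder at a small radius $\varepsilon$ gives it $C^\nu$-norm $O(\varepsilon)$ and does not change the germ at $0$. After passing to a subsequence, we may thus assume that $\omega^\nu\to c$ in $C^\infty(B)$, where $c=\lim c^\nu$.

Choose distinct nonzero points $p_j\to0$ and bump functions $\chi_j$, equal to $1$ near $p_j$, with disjoint supports contained in $\tau_{p_j}(B)$. If $\nu_j$ grows fast enough, then
\[
\omega=c+\sum_j\chi_j\cdot(\tau_{p_j})_*(\omega^{\nu_j}-c)
\]
converges in $C^\infty$. Near $p_j$ it equals $(\tau_{p_j})_*\omega^{\nu_j}$. So the jets $j^r_{p_j}\Po\omega$ are unbounded, although $\Po\omega$ is smooth. This is a contradiction.
\endproof

The next statement is in the spirit of Boman's theorem \cite{Bo} on functions which are smooth along curves.

\begin{Proposition}\label{prop_smooth}
With $N=N(1)$, the value $(\Po\omega)_0$ is a smooth function of $j_0^N\omega$.
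\end{Proposition}

\proof
\emph{Finite order and continuity.} Let $\chi_\varepsilon$ be a fixed bump function, rescaled so that it equals $1$ near $p$ and is supported in the $\varepsilon$-ball around $p$. Put $\omega_\varepsilon=\omega+\chi_\varepsilon\cdot(\omega'-\omega)$. Then $\Po\omega_\varepsilon$ equals $\Po\omega'$ at $p$, and equals $\Po\omega$ outside the ball. As long as $\omega$ and $\omega_\varepsilon$ stay bounded in $C^N$ near $p$, Lemma~\ref{lem_bounds} bounds the first derivatives of their images. Therefore
\[
|(\Po\omega')_p-(\Po\omega)_p|\leq C\varepsilon.
\]
If $j^N_p\omega=j^N_p\omega'$, this applies as $\varepsilon\to0$. So $(\Po\omega)_p$ depends only on $j_p^N\omega$.

Let $\cE$ be the space of polynomial tuples of degree at most $N$. The estimate also applies to $q,q'$ in a bounded subset of $\cE$ with $|q-q'|\leq\varepsilon^N$. Hence $(p,q)\mapsto(\Po q)_p$ is continuous.

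\emph{Smoothness.} Let $H(p,q)$ be a component of $(\Po q)_p$, multiplied by a smooth function of $q$ with compact support. For $\xi\in\cE^*$ put
\[
g_\xi(p)=\int_{\cE}H(p,q)e^{-\mathrm{i}\xi(q)}\,dq.
\]
It suffices to show that $g_\xi(0)$ decreases faster than every power of $|\xi|$.

Let $\beta$ be a homogeneous polynomial tuple of degree $N+1$. Its Taylor polynomial of order $N$ at $p$ is $T_p\beta=\beta-\beta(\cdot-p)\in\cE$. With $\phi(p)=\xi(T_p\beta)$ we have
\[
g_\xi(p)e^{\mathrm{i}\phi(p)}=\int_{\cE}H(p,q+T_p\beta)e^{-\mathrm{i}\xi(q)}\,dq,\qquad\Po(q+T_p\beta)_p=\Po(q+\beta)_p.
\]
By Lemma~\ref{lem_bounds}, each derivative of $g_\xi$ and of $g_\xi e^{\mathrm{i}\phi}$ is thus bounded on the unit ball, uniformly in $\xi$.

Let $\beta$ run through a basis. The $T_p\beta$, with $p$ varying, span $\cE$, since their span contains all partial derivatives of positive order of the $\beta$. So for each $\xi$, some basis element gives a polynomial $\phi$ of norm at least $c|\xi|$, where $c>0$ is fixed. Note that $\phi(0)=0$ and $\deg\phi\leq N+1$. For large $|\xi|$ put $\varepsilon=|\xi|^{-1/(2N+2)}$. Then $\tilde\phi(p)=\phi(\varepsilon p)$ has norm at least $c|\xi|^{1/2}$.

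Fix $r$. Taylor's formula gives polynomials $A,A'$ of degree less than $r$ such that, on the unit ball,
\[
g_\xi(\varepsilon p)=A(p)+O(\varepsilon^r),\qquad g_\xi(\varepsilon p)e^{\mathrm{i}\tilde\phi(p)}=A'(p)+O(\varepsilon^r).
\]
As $|\xi|\to\infty$, the functions $e^{\mathrm{i}\tilde\phi}$ tend weakly to zero in $L^2$ of the ball. Indeed, along a subsequence $\tilde\phi/\|\tilde\phi\|$ converges to a nonconstant polynomial, whose critical set has measure zero, and away from this set we may integrate by parts. Since $A,A'$ lie in a fixed finite-dimensional space, we get $|(Ae^{\mathrm{i}\tilde\phi},A')|\leq\frac12\|A\|\,\|A'\|$ in $L^2$ for large $|\xi|$. Therefore
\[
\|A\|^2\leq2\|Ae^{\mathrm{i}\tilde\phi}-A'\|^2=O(\varepsilon^{2r}),
\]
and $g_\xi(0)=O(\varepsilon^r)$. As $r$ is arbitrary, the proof is complete.
\endproof

\proof[Proof of Theorem~\ref{thm_poly}]
Split the jet of $\omega$ at $0$ into $c=f(0)$ and the remaining Taylor coefficients. The latter have positive weights under $\Delta_\lambda$, and the components of a $b$-form at $0$ have weight $b$ or $b+1$. A smooth function which is homogeneous for positive weights is a polynomial \cite[24.1]{KMS}. By Proposition~\ref{prop_smooth}, applied with arbitrary cut-offs $\chi$, we obtain
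\[
(\Po\omega)_0=F\big(c,j_0^{b+1}(\omega-c)\big),
\]
where $F$ is smooth, and polynomial of degree at most $b+1$ in its second argument.

The germs of contactomorphisms fixing $0$ fix the constants and act linearly on the jets of each argument. Each $F(c,\cdot)$ is equivariant under them. The equivariant polynomial maps of degree at most $b+1$ form a finite-dimensional space. It has a basis $F_j$ whose elements are homogeneous in each argument. Thus $F=\sum\varphi_j(c)F_j$ with smooth $\varphi_j$. The polarization of $F_j$ is an equivariant multilinear map on jets, and by Darboux' theorem it defines a multilinear natural contact morphism. The resulting formula for $\Po$ holds at $0\in\R^{2n+1}$, and by naturality it holds everywhere.
\endproof

The proof shows in particular that every element of $\Nat_{\ba,b}^{2n+1}$ is a differential operator of finite order.

\section{Vertical parts}\label{sec_vertical}

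From now on $W=\R^{2n}$, and $\pi:\R^{2n+1}\to W$ is the projection along $\partial_z$, so that $\ed\alpha=\pi^*\sigma$. Let $\Po\in\Nat^{2n+1}_{\ba,b}$. For a tuple $\omega$ on $W$, the form $\Po(\pi^*\omega)$ is invariant under translations in $z$. We define the \emph{vertical part} $\Po^{\ver}$ by
\[
\iota_{\partial_z}\Po(\pi^*\omega)=\pi^*\Po^{\ver}(\omega).
\]
Symplectomorphisms lift locally to maps preserving $\alpha$. Hence $\Po^{\ver}$ is an invariant operator on $W$, with values in $\Omega^{b-1}$. Equivariance under $\Delta_\lambda$ shows that each of its terms contains exactly $b+1-|\ba|$ derivatives.

\begin{Lemma}\label{lem_vertical}
If $\mu$ is a weight system of type $(i,m)$ with $m\geq1$, then $\Po_\mu^{\ver}=m\,\sigma^{m-1}\wedge\So_\mu$.
\end{Lemma}

\proof
Write $\theta=t\alpha$ and $p_j=tx_j$. Then $\hat\sigma=\ed t\wedge\ed z+\sum\ed p_j\wedge\ed y_j$ and $E(t)=t$. In these Darboux coordinates, the lift of $\pi^*\omega$ contains neither $z$ nor $\ed z$. Let $S$ be the value of $\So_\mu$ on this lift. Then $\iota_{\partial_z}S=0$, and the summand $\partial_t\wedge\partial_z$ of the Poisson bivector does not contribute to any contraction among the arguments. So $S$ restricts to $\pi^*\So_\mu(\omega)$ on $\{t=1\}$. Now restrict the identity
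\[
\iota_{\partial_z}\iota_E(\hat\sigma^m\wedge S)=m\,\iota_E(\ed t\wedge\hat\sigma^{m-1}\wedge S)
\]
to this hypersurface.
\endproof

\begin{Proposition}\label{prop_symplectic}
Let $0\leq c\leq2n$ and $\epsilon\in\{0,1\}$. Let $T:\Omega^{a_1}\times\cdots\times\Omega^{a_k}\to\Omega^c$ be an invariant operator on $\R^{2n}$ with exactly $c+2\epsilon-|\ba|$ derivatives in each term. Then
\[
T=\sum_{j\geq\max(0,c-n)}\sigma^j\wedge\So_{\mu_j},\qquad\mu_j\in\big(\cA_{\ba}^{c-2j,j+\epsilon}\big)^*.
\]
The $\mu_j$ are unique unless $\epsilon=1$ and $c\geq n$. In that case, the families $(\mu_j)$ which represent zero form a space of dimension at most $\binom{k}{c+2-|\ba|}$.
\end{Proposition}

\begin{Proposition}\label{prop_reduction}
We have $\Po^{\ver}=0$ if and only if $\Po\in\cN_{\ba,b}$.
\end{Proposition}

Granting these two propositions for the moment, we can prove the main theorem.

\proof[Proof of Theorem~\ref{thm_main}]
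For $b=0$, Proposition~\ref{prop_reduction} suffices. Let $b\geq1$, and apply Proposition~\ref{prop_symplectic} to $\Po^{\ver}$, with $c=b-1$, $\epsilon=1$ and $m=j+1$. By Lemma~\ref{lem_vertical}, there are weight systems $\mu_m$, $m\geq m_0$, such that $\Po-\sum\Po_{\mu_m}$ has vertical part zero. Proposition~\ref{prop_reduction} gives surjectivity.

An element of the kernel is determined by $(\mu_m)$, and satisfies
\[
\sum_m m\,\sigma^{m-1}\wedge\So_{\mu_m}=0\quad\text{on }W.
\]
So the kernel is trivial for $b\leq n$, and has dimension at most $\binom{k}{b+1-|\ba|}$ for $b>n$.

Let $b>n$ and $\No'\in\cN_{\ba,b+1}$. Proposition~\ref{prop_symplectic} in dimension $2n+2$, with $c=b+1$ and $\epsilon=0$, gives a unique expansion $\No'=\sum_{m\geq b-n}\hat\sigma^m\wedge\So_{\mu_m}$. The form $\No'(\hat\omega)$ is pulled back from $M$, so $\sum\Po_{\mu_m}=0$. This embeds $\cN_{\ba,b+1}$ into the kernel, and by the dimension bound the embedding is onto.
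\endproof

\section{Classification of invariant symplectic operators}\label{sec_classification}

We use the two fundamental theorems for the symplectic group in the following form, see \cite{GW} or \cite[Chapter 11]{Pr}. Let $B_e$ be spanned by the perfect matchings of $\{1,\ldots,2e\}$ into ordered pairs, where reversing a pair changes the sign. As a module over the symmetric group $\mathfrak S_{2e}$, it is the multiplicity-free sum of the irreducible modules whose Young diagrams have only columns of even length. The map
\[
B_e\to(W^{\otimes2e})^{\Sp(W)}
\]
which inserts the Poisson bivector into each pair is onto. Its kernel $K_e$ is the sum of the components with more than $2n$ rows. We note three consequences.
\begin{itemize}
\item $K_e=0$ for $e\leq n$.
\item $K_{n+1}$ is the sign representation.
\item The diagrams in $K_{n+2}$ have at most two columns.
\end{itemize}
By the branching rule, it follows that for $e\leq n+2$ no nonzero vector of $K_e$ is fixed by $\mathfrak S_3$.

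Let $\cF_e$ be spanned by the graphs with $e$ edges, and let $\cS_{2e}$ be the part of $\cS$ of degree $2e$.

\begin{Lemma}\label{lem_invariant}
\begin{enumerate}
\item Every $\Sp(W)$-invariant functional on $\cS_{2e}$ equals $\mu\circ\langle\cdot\rangle$ for some $\mu\in\cF_e^*$.
\item If $\mu\in\cF_e^*$ with $e\leq n+1$, and $\So_\mu$ is invariant on $\R^{2n}$, then $\mu$ vanishes on $\cI$.
\end{enumerate}
\end{Lemma}

\proof
Let $\mathfrak S_{2e}$ act on $U^{\otimes2e}$ with Koszul signs. By Frobenius reciprocity, the functionals $\mu$ on $\cF_e=\Sym^e(\largewedge^2U)$ correspond bijectively to the equivariant maps
\[
\hat\mu:U^{\otimes2e}\to B_e,\qquad c_1\otimes\cdots\otimes c_{2e}\mapsto\sum_\pi\pm\mu\Big(\prod_{(j,l)\in\pi}[c_j,c_l]\Big)\pi.
\]
Invariant functionals on $\cS_{2e}$ correspond to equivariant maps from $U^{\otimes2e}$ to $(W^{\otimes2e})^{\Sp(W)}=B_e/K_e$. By \eqref{eq_wick}, the functional $\mu\circ\langle\cdot\rangle$ corresponds to $\hat\mu$ modulo $K_e$. Complete reducibility now gives (1). Moreover,
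\begin{equation}\label{eq_kernel}
\mu\circ\langle\cdot\rangle=0\iff\hat\mu\text{ takes its values in }K_e.
\end{equation}

For (2), consider $\mu'=\mu\circ\delta\in\tilde\cF_{e+1}^*$. By Lemmas~\ref{lem_criterion} and~\ref{lem_delta}, $\mu'\circ\langle\cdot\rangle$ vanishes on the elements $\ell(\zeta)^3g$. These span the part of $\tilde\cS$ of degree $3$ in $\zeta$, so it vanishes identically. Apply \eqref{eq_kernel} to $U\oplus\R\zeta$. Every vector $\hat\mu'(\zeta\otimes\zeta\otimes\zeta\otimes c_4\otimes\cdots\otimes c_{2e+2})$ lies in $K_{e+1}$ and is fixed by $\mathfrak S_3$, hence is zero. Thus $\mu\circ\delta=0$.
\endproof

\proof[Proof of Proposition~\ref{prop_symplectic}]
Put $j_0=\max(0,c-n)$. Multiplication by $\sigma^{j_0}$ is an isomorphism $\largewedge^{c-2j_0}W^*\to\largewedge^cW^*$. So $T=\sigma^{j_0}\wedge T'$ for a unique operator $T'$, which is again invariant. The functional of $T'$ has degree $(c+2\epsilon)+(c-2j_0)=2e$, where
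\[
e=\min(c,n)+\epsilon\leq n+1.
\]
By Lemma~\ref{lem_invariant}, $T'=\So_\mu$ with $\mu(\cI)=0$. We may take $\mu$ of degree $a_u$ in $\eta_u$ and of degree $c-2j_0$ in $\eta_0$, because $\langle\cdot\rangle$ preserves these degrees. Now \eqref{eq_s00} gives the required expansion. It also gives a bijection between such functionals $\mu$ and families $(\mu_j)_{j\geq j_0}$.

Suppose that $T=0$. If $e\leq n$, then $\mu=0$ by \eqref{eq_kernel}. If $e=n+1$, then $\hat\mu$ takes values in the sign representation, so it vanishes on tensors in which some $\xi_u$ occurs twice. The multiplicities of the $\eta_u$ are fixed. Hence $\hat\mu$ is determined by one number for each subset of $\{\xi_1,\ldots,\xi_k\}$ with $c+2-|\ba|$ elements.
\endproof

\section{Reduction to the vertical part}\label{sec_reduction}

A tuple $\omega$ is called \emph{basic} for a vector field $X$ if $\iota_X\omega_u=\iota_X\ed\omega_u=0$ for all $u$. Near a point where a contact vector field $X$ is transverse to $Q$, it is the Reeb field of $\alpha/\alpha(X)$. By Darboux' theorem for contact forms, a local contactomorphism then turns $X$ into $\partial_z$, and basic tuples into pull-backs from $W$.

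For $0\neq Y\in W$ put
\[
X_Y=Y-\sum_jx_j(Y)\,y_j\,\partial_z.
\]
This field preserves $\alpha$. Since $\alpha(X_Y)$ is a nonzero linear function, $X_Y$ is transverse to $Q$ on a dense set. It annihilates every $\ell\in W^*$ with $\ell(Y)=0$. It also annihilates $z+\kappa$, where $\kappa$ is any quadratic form on $W$ with $Y\kappa=\sum x_j(Y)y_j$.

\proof[Proof of Proposition~\ref{prop_reduction}]
Elements of $\cN_{\ba,b}$ commute with $\pi^*$, so their vertical part vanishes. Conversely, let $\Po^{\ver}=0$.

Given $\bd=(d_1,\ldots,d_k)$, put $t=|\ba|+|\bd|$, and let $\ell_1,\ldots,\ell_t$ be linear functions on $\R^{2n+1}$. Using them in order, form the tuple $\omega$ in which $\omega_u$ is a product of $d_u$ functions and $a_u$ differentials. Then
\[
\Psi_{\bd}(\ell_1,\ldots,\ell_t):=\Po(\omega)_0
\]
is multilinear, and these maps determine $\Po$. For $\No_{\bd}$, the map with index $\bd$ is $\ed\ell_1\wedge\cdots\wedge\ed\ell_t$, and the others vanish. If some $d_u\geq2$, then $\Psi_{\bd}$ is symmetric in two of its arguments.

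\emph{Step 1: all $\ell_j$ lie in $W^*$.} As $\Po^{\ver}=0$, the value of $\Psi_{\bd}$ lies in $\largewedge^bW^*$. By homogeneity it vanishes unless $t=b\leq2n$, which we assume in this step.

Let $Y\neq0$ be annihilated by all $\ell_j$. Then $\omega$ is basic for $X_Y$. Hence $\iota_{X_Y}\Po(\omega)=0$ on a dense set, and therefore at $0$. It follows that $\Psi_{\bd}(\ell_1,\ldots,\ell_b)$ lies in the $b$-th exterior power of the span of the $\ell_j$. So $\Psi_{\bd}$ is alternating, and it defines an endomorphism of $\largewedge^bW^*$ for which every nonzero decomposable vector is an eigenvector. Since the Grassmannian is connected, this endomorphism is a scalar $c_{\bd}$. The scalar is zero unless $\bd\in\{0,1\}^k$.

After subtracting $\sum c_{\bd}\No_{\bd}$, we may assume that $\Po$ vanishes on pull-backs from $W$. By naturality and continuity we obtain:
\begin{itemize}
\item[$(*)$] $\Po(\omega)=0$ whenever $\omega$ is basic for a contact vector field which is transverse to $Q$ on a dense set.
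\end{itemize}

\emph{Step 2: exactly $s\geq1$ of the $\ell_j$ equal $z$, and the others lie in $W^*$.} We argue by induction on $s$, and assume that all $\Psi_{\bd}$ vanish when fewer than $s$ entries equal $z$. By homogeneity we may suppose that $t+s\leq b+1$. The number of entries in $W^*$ is then $t-s\leq2n+2-2s$.

Suppose that these entries annihilate some $Y\neq0$. Replace each entry $z$ by $z+\kappa$, with $\kappa$ as above. The new tuple is basic for $X_Y$, so $\Po$ vanishes on it. Its multilinear expansion consists of the original tuple and of terms with fewer entries $z$. Hence $\Psi_{\bd}(\ell_1,\ldots,\ell_t)=0$.

Such a $Y$ can fail to exist only if $s=1$ and $t=b=2n+1$. In this case, what we have just shown implies that $\Psi_{\bd}$ is alternating in the $2n$ entries from $W^*$. So if $\ell_j=z$, then
\[
\Psi_{\bd}(\ell_1,\ldots,\ell_t)=c_{\bd,j}\,\ed\ell_1\wedge\cdots\wedge\ed\ell_t
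\]
for a constant $c_{\bd,j}$. Put $z+y_1$ in two places $j,j'$, and $x_1,\ldots,x_n,y_2,\ldots,y_n$ in the others. The resulting tuple is basic for the contact field $\partial_z-\partial_{y_1}$. In its expansion, the terms with two entries $z$ or with none vanish by homogeneity. Thus $(*)$ gives $c_{\bd,j}=c_{\bd,j'}=:c_{\bd}$. By symmetry, $c_{\bd}=0$ unless $\bd\in\{0,1\}^k$.

We subtract $\sum c_{\bd}\No_{\bd}$ once more. This preserves $(*)$, because $W$ carries no nonzero forms of degree $2n+1$, and it settles the case $s=1$. The induction now continues without exception, and the modified operator is zero.
\endproof

\section{Explicit computations}\label{sec_explicit}

Consider the Hilbert series
\[
H_k=\sum_{\ba,i,m}\dim\cA_{\ba}^{i,m}\;t_0^i\,t_1^{a_1}\cdots t_k^{a_k}\,q^m.
\]

Let first $k=1$. Then $\cI=0$, so $\cA_1$ is free on $s_{10},s_{11},\psi_{10},\psi_{11}$, and
\[
H_1=\frac{(1+t_0)(1+qt_1)}{(1-t_0t_1)(1-qt_1^2)}.
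\]
Let $\Lo$ be multiplication by $\sigma$, and let $\Lambda$ be contraction with the Poisson bivector. Up to scalars, the monomials of $\cF$ correspond to the operators
\begin{equation}\label{eq_unary}
\Lo^j\,\ed^{\epsilon}\,\Lambda^l\,[\Lambda,\ed]^{\epsilon'},\qquad\epsilon,\epsilon'\in\{0,1\},
\end{equation}
on forms of a given degree. We have $[\Lo,\ed]=0$ and $(l+1)\Lambda^l[\Lambda,\ed]=[\Lambda^{l+1},\ed]$. So every vertical part is a sum of operators $\ed^\epsilon\gamma\,\ed^{\epsilon'}$ with $\gamma$ algebraic. By Proposition~\ref{prop_reduction}, the linear morphisms are spanned by $\mathrm{id}$, $\ed$ and the $\ed^\epsilon\Ao_\gamma\ed^{\epsilon'}$. This recovers the main theorem of \cite{Be}.

The next proposition settles the bilinear case.

\begin{Proposition}
Put $r=r_{12}$, $(s_0,s_1,s_2)=(s_{12},s_{20},s_{01})$ and
\[
(\chi_0,\chi_1,\chi_2)=(\psi_{10}-\psi_{20},\,\psi_{21},\,-\psi_{12}).
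\]
Let $C=\R[s_0,s_1,s_2]$. Then $\cA_2$ is the tensor product of the free algebra on $s_{11},s_{22},\psi_{11},\psi_{22},\psi_{10}$ with
\[
C\oplus\frac{C\chi_0\oplus C\chi_1\oplus C\chi_2}{C\cdot(s_0\chi_0+s_1\chi_1+s_2\chi_2)}\oplus Cr.
\]
Consequently
\[
H_2=\frac{(1+t_0)(1+qt_1)(1+qt_2)(1+t_0+q+qt_1+qt_2-qt_0t_1t_2)}{(1-t_0t_1)(1-t_0t_2)(1-qt_1^2)(1-qt_2^2)(1-qt_1t_2)}.
\]
\end{Proposition}

\proof
Up to scalars, the nonzero elements among \eqref{R1}--\eqref{R4} are
\[
r^2,\qquad r\chi_j,\qquad g_j:=rs_j+\chi_{j+1}\chi_{j+2},\qquad g:=s_0\chi_0+s_1\chi_1+s_2\chi_2,
\]
with indices modulo $3$. The five remaining generators do not occur in them. Grade the algebra on $s_j,\chi_j,r$ by the number of even half-edges. In degree $1$ the only relation is $g$. In degree $2$ we have $\chi_jg=s_{j+1}g_{j+2}-s_{j+2}g_{j+1}$. So the relations of this degree are generated over $C$ by the $g_j$, which eliminate the products $\chi_{j+1}\chi_{j+2}$ and leave $Cr$ free. All higher degrees vanish.
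\endproof

For example, the coefficient of $t_1t_2q^2$ in $H_2$ is $4$. In dimension three, the natural bilinear maps $\Omega^1\times\Omega^1\to\Omega^3$ thus form a space of dimension $2+4-1=5$.

Next we let the arguments be functions $f_1,\ldots,f_k$. A \emph{Poisson form of type $(i,m)$} is a linear combination of expressions
\[
\ed F_1\wedge\cdots\wedge\ed F_i\cdot F_{i+1}\cdots F_{k-m},
\]
in which each $F_j$ is one of the functions or an iterated Poisson bracket, and each $f_u$ occurs exactly once. Such an expression contains $m$ brackets. For $i=0$, the next statement belongs to the circle of results in \cite{Mat,RS}.

\begin{Proposition}\label{prop_poisson}
For $\ba=0$, the operators $\So_\mu$ with $\mu$ a weight system of type $(i,m)$ are exactly the Poisson forms of type $(i,m)$, and
\[
H_k|_{t_1=\cdots=t_k=0}=\prod_{j=0}^{k-1}(1+t_0+jq).
\]
For arbitrary $\ba$, the value of $\So_\mu$ on decomposable forms $\omega_u=f_{u0}\,\ed f_{u1}\wedge\cdots\wedge\ed f_{ua_u}$ is a Poisson form of type $(i,m)$ in the $f_{uj}$.
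\end{Proposition}

\proof
For $\ba=0$, only the generators $r_{uv}$ and $\psi_{u0}$ occur. Relation \eqref{R1} gives $r_{uv}^2=0$. For $u<v<w$, it rewrites $r_{wu}r_{wv}$ so as to lower the sum of the larger endpoints of the edges. So we need only forests on $\{1,\ldots,k\}$ in which each vertex has at most one smaller neighbour. On $l$ given vertices there are $(l-1)!$ such trees. Relation \eqref{R2} with $w=0$ reads $r_{uv}(\psi_{u0}-\psi_{v0})=0$. Hence each tree carries at most one factor $\psi_{u0}$, which can be moved to its smallest vertex. These monomials span, and they are counted by the stated product.

By the Leibniz rule, a Poisson form is an operator $\So_\mu$, where $\mu$ does not depend on the dimension and vanishes on multiples of $s_{00}$. It is invariant in every dimension, so $\mu$ is a weight system by Lemma~\ref{lem_invariant}.

The multilinear part of the free Lie algebra on $l$ letters has dimension $(l-1)!$. Choosing bases, we get as many Poisson forms as spanning monomials, and it remains to see that they are linearly independent. Take the cotangent bundle of the free $k$-step nilpotent Lie group on $k$ generators, and let $f_u$ be the fibrewise linear function given by the $u$-th generator. A basis of the Lie algebra gives functions with independent differentials, which proves the independence.

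Finally, inserting decomposable forms into $\So_\mu$ and using the Leibniz rule gives an operator $\So_{\mu'}$ on functions, whose graphs have the same type. It is invariant in every dimension, so $\mu'$ is a weight system.
\endproof

\section{The order of natural contact morphisms}\label{sec_order}

\proof[Proof of Theorem~\ref{thm_order}]
(1) By Theorems~\ref{thm_poly} and~\ref{thm_main}, it suffices to bound the order of $\So_\mu$ for $\mu$ of type $(i,m)$ with $i+2m=b+1$. Write the arguments in coordinates and apply Proposition~\ref{prop_poisson}. The order in each coefficient function is at most $m$ if $i=0$, and at most $m+1$ if $i\geq1$. In both cases it is at most $\lfloor b/2\rfloor+1$.

For sharpness, let $\omega$ be a $1$-form on $M$, and define the vector field $Z$ on $\hat M$ by $\iota_Z\hat\sigma=\hat\omega$. The function $Z^{m-1}(\Lambda\ed\hat\omega)$ is homogeneous of degree $-m$. Therefore
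\[
\mathrm R_m(\omega):=Z^{m-1}(\Lambda\ed\hat\omega)\;\theta\wedge\hat\sigma^{m-1}
\]
descends to $M$ and defines a natural contact morphism $\Omega^1\to\Omega^{2m-1}$. For $\omega=\varphi(x_1)\ed y_1$ we have $Z=t^{-1}\varphi\,\partial_{x_1}$ and $\Lambda\ed\hat\omega=t^{-1}\varphi'$, so
\[
\mathrm R_m(\omega)=\big(\varphi^{m-1}\varphi^{(m)}+\text{terms of lower order}\big)\,\alpha\wedge(\ed\alpha)^{m-1}.
\]
Thus $\mathrm R_m$ has order $m$ for $m\leq n+1$, and $\ed\circ\mathrm R_m$ has order $m+1$ for $m\leq n$. This covers all $1\leq b\leq2n+1$.

(2) Consider the following property of a form $\beta$ depending on $\omega$: both $\beta$ and $\ed\beta$ have order at most $2$, and their restrictions to $Q$ have order at most $1$. The arguments $\omega_u$ have this property. It is preserved by linear combinations, wedge products, smooth functions and $\ed$. It is also preserved by $\Ao_\gamma$, because $\alpha\wedge\gamma$ has order at most $1$ and $\ed(\alpha\wedge\gamma)|_Q=\ed\alpha|_Q\wedge\gamma$. So elementary morphisms have order at most $2$. For $n\geq2$, the morphism $\ed\circ\mathrm R_2$ has order $3$ and is not elementary.

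Now let $n=1$. By Theorem~\ref{thm_poly} we may take $\Po$ multilinear. Call an invariant operator $B$ on $W$ \emph{simple} if its value on decomposable forms involves only the $1$-jets of the functions $f_{uj}$.

A form with $\omega_p=0$ and $(\ed\omega)_p=0$ is a sum of decomposable forms, each containing a function with vanishing $1$-jet at $p$. Indeed, its linear Taylor part is closed, hence the differential of a form with quadratic coefficients. So the value of a simple operator at $p$ depends only on the values of the $\omega_u$ and $\ed\omega_u$ at $p$. Suppose that $B$ has values in $\Omega^c$ and contains $c+2-|\ba|$ derivatives. Then it is a sum of terms $\gamma(\ed^{d_1}\omega_1,\ldots,\ed^{d_k}\omega_k)$. Replacing $\gamma$ by $\Ao_\gamma$ gives an elementary morphism $\tilde B$ with
\[
\tilde B^{\ver}=B,\qquad(\ed\circ\tilde B)^{\ver}=-\ed\circ B.
\]
By Proposition~\ref{prop_reduction}, it suffices to write $\Po^{\ver}=\ed\circ B+B'$ with $B,B'$ simple and of the appropriate homogeneity.

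For $b=0$ there is nothing to do. For $b=1$, the operator $\Po^{\ver}$ has type $(0,1)$ and is simple by Proposition~\ref{prop_poisson}. For $b=2,3$, evaluate on decomposable forms and number their functions $f_1,f_2,\ldots$ consecutively. Let $f_{[vw]}$ and $f_{[uvw]}$ be the products of all functions except the indicated ones. Modulo terms involving only $1$-jets, Propositions~\ref{prop_symplectic} and~\ref{prop_poisson} give
\[
\Po^{\ver}\equiv\sum c_{vw}f_{[vw]}\,\ed\{f_v,f_w\}\quad\text{or}\quad\Po^{\ver}\equiv\sum c_{uvw}f_{[uvw]}\{f_u,\{f_v,f_w\}\}\,\sigma.
\]
We take the constants antisymmetric in $v,w$. By the Jacobi identity we may also assume that the cyclic sums of $c_{uvw}$ vanish. On $\R^2$ we have $\{F,G\}\sigma=\ed F\wedge\ed G$. Hence $\Po^{\ver}\equiv\ed B$ with
\[
B=\sum c_{vw}f_{[vw]}\{f_v,f_w\}\quad\text{or}\quad B=-\sum c_{uvw}f_{[uvw]}\{f_v,f_w\}\,\ed f_u.
\]

It remains to check that $B$ comes from a multilinear operator on the forms $\omega_u$. It is a contraction of the tensor
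\[
\tau=\sum c_{vw}f_{[vw]}\,\ed f_v\otimes\ed f_w\quad\text{or}\quad\tau=\sum c_{uvw}f_{[uvw]}\,\ed f_u\otimes\ed f_v\otimes\ed f_w.
\]
Let $\kappa$ be a quadratic form centred at $p$, and let $Y\in W$. The expression $\sum_j\Po^{\ver}(\omega_1,\ldots,\cL_{\kappa Y}\omega_j,\ldots,\omega_k)_p$ is multilinear in the forms. On decomposable forms it is the value at $p$ of
\[
2\sum c_{vw}f_{[vw]}(Yf_w)\,\ed\{f_v,\kappa\}\quad\text{or}\quad2\sum c_{uvw}f_{[uvw]}(Yf_w)\{f_u,\{f_v,\kappa\}\}\,\sigma.
\]
As $\kappa$ and $Y$ vary, these values determine $\tau_p$ in the first case. In the second case they determine its symmetrization in the first two factors. This again determines $\tau_p$, since a totally antisymmetric tensor with vanishing cyclic sum is zero. So $\tau_p$ is a fixed linear function of these values, and $B$ extends to a multilinear differential operator on forms. Its formula shows that it is invariant, simple and of the required homogeneity.
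\endproof

No algebraic operators were left out of the definition of elementary morphisms. Indeed, if $\Po\in\Nat^{2n+1}_{\ba,b}$ has order zero, then $\Po^{\ver}$ is one of the maps $\gamma$ (possibly zero), and $\Po-\Ao_\gamma\in\cN_{\ba,b}$ by Proposition~\ref{prop_reduction}.

\section{Strict contactomorphisms}\label{sec_strict}

Here the contact form $\alpha$ is part of the structure. Let $R$ be its Reeb field, and let $\Lambda$ be contraction with the bivector on $Q$ dual to $\ed\alpha$.

\begin{MainTheorem}
The linear operators $\Omega^a\to\Omega^b$ in dimension $2n+1$ which are natural for local diffeomorphisms preserving the contact form are the linear combinations of compositions of $\ed$, $\alpha\wedge$, $\iota_R$ and $\Lambda$.
\end{MainTheorem}

\proof
These four operators are natural. The algebra which they generate contains $\cL_R$, multiplication $\Lo$ by $\ed\alpha$, and $\ed_Q:=\iota_R(\alpha\wedge\ed\,\cdot\,)$. Since $\omega=\iota_R(\alpha\wedge\omega)+\alpha\wedge\iota_R\omega$, it suffices to treat a natural operator $\Po$ between forms annihilated by $\iota_R$. By Darboux' theorem we may work on $\R^{2n+1}$.

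Peetre's theorem \cite[19.1]{KMS} says that a local linear operator is locally a differential operator. As $\Po$ commutes with the $\tau_p$, it has finite order. In the frame $\ed x_j,\ed y_j$, it is a matrix over the enveloping algebra of the Heisenberg algebra spanned by $\partial_{x_j}$, $\partial_{y_j}-x_j\partial_z$ and $\partial_z$. Give these fields the weights $1,1,2$. We use induction on the weighted order of $\Po$.

Modulo the central element $\partial_z$, we obtain an $\Sp(W)$-invariant operator with constant coefficients on $W$. By Lemma~\ref{lem_invariant}(1), each of its homogeneous parts is a combination of operators \eqref{eq_unary} of the same order. Replace $\ed$ by $\ed_Q$ in these, and subtract the result from $\Po$. This does not increase the weighted order. The difference has the form $\Po'\circ\cL_R$, where $\Po'$ has smaller weighted order. The operator $\cL_R=\partial_z$ is natural and locally surjective, so $\Po'$ is natural, and the induction hypothesis applies to it.
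\endproof

\end{document}
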